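\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\E{\mathbb{E}}
\def\GL{\operatorname{GL}}
\def\SL{\operatorname{SL}}
\def\Gal{\operatorname{Gal}}
\def\Frob{\operatorname{Frob}}
\def\Ind{\operatorname{Ind}}
\def\Li{\operatorname{Li}}
\def\sgn{\operatorname{sgn}}
\def\disc{\operatorname{disc}}
\def\cyc{\operatorname{cyc}}
\def\one{\mathbf{1}}
\def\ud{\overline{\mathfrak d}}
\newcommand{\pico}[1]{\pi^{\mathrm{coprime}}_{#1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
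\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Coprime Reductions of a Fixed Pair of Elliptic Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hamakiotes, Lee, Mayle, and Wang conjectured a density for the primes $p$ at which two non-CM, geometrically non-isogenous elliptic curves over $\Q$ have coprime group orders. Even under GRH, no such pair was known to have infinitely many of these primes. We prove under GRH that every simultaneous quadratic twist of a generic pair, with at most one exception, has coprime reductions at a set of primes of positive upper density. In particular, at least half of all pairs, ordered by height, have this property. Without GRH, we show that for a positive proportion of pairs there is a set of primes $p$ of positive upper density at which every common prime factor of the two orders is large and divides $p+1$. This yields coprimality under a weak hypothesis on the factorization of $p+1$.
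\end{abstract}

\maketitle

\section{Introduction}

Two integer polynomials without a common factor take coprime values with a probability equal to the product of the local probabilities. This theorem of Ekedahl \cite{Ek} extends the classical density $6/\pi^2$ of coprime pairs, and its substance is that a large prime seldom divides both values. If the polynomials are replaced by the group orders of two elliptic curves modulo a varying prime, then the small common factors are still well understood, but there is no such control of the large ones. This leaves open even the following question.

\begin{question}\label{Q}
Let $E_1$ and $E_2$ be elliptic curves over $\Q$. In the absence of a congruence obstruction, are $\#E_1(\F_p)$ and $\#E_2(\F_p)$ coprime for infinitely many primes $p$? Are they coprime for a positive proportion of primes?
\end{question}

Question~\ref{Q} lies between two well-known problems about a single curve $E$ without complex multiplication (CM). The first asks how often $E(\F_p)$ is cyclic. Serre solved it under the Generalized Riemann Hypothesis (GRH); see \cite{CM}. There the large primes can be discarded because they divide $p-1$. The second is the conjecture of Koblitz \cite{Kob}, as corrected by Zywina \cite{Zyw}, on how often $\#E(\F_p)$ is prime. Its congruence obstructions were recently classified by Lee, Mayle, and Rakvi \cite{LMR}. For a fixed curve, however, GRH has yielded only almost prime orders, as in the work of David and Wu \cite{DW}.

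Let $\pico{E_1,E_2}(x)$ count the primes $p\le x$ of good reduction for both curves with $\gcd(\#E_1(\F_p),\#E_2(\F_p))=1$. Hamakiotes, Lee, Mayle, and Wang attached to the pair a constant $C^{\mathrm{coprime}}_{E_1,E_2}$, defined by its adelic Galois image, and made the following prediction.

\begin{conjecture}[{Coprimality Conjecture \cite{HLMW}}]\label{Conj}
If $E_1/\Q$ and $E_2/\Q$ are non-CM and not $\overline\Q$-isogenous, then $\pico{E_1,E_2}(x)\sim C^{\mathrm{coprime}}_{E_1,E_2}\,x/\log x$.
\end{conjecture}

They evaluate the constant for Serre pairs and study its moments. They also point out that, as in Koblitz's problem, the Chebotarev error terms are too large to sum even under GRH. We know of no earlier result, with or without GRH, that gives infinitely many primes of coprime reduction for any pair covered by Conjecture~\ref{Conj}.

In this article we obtain such primes in the expected order of magnitude. Put
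\[
\ud(E_1,E_2)\coloneqq\limsup_{x\to\infty}\pico{E_1,E_2}(x)/\pi(x).
\]
The letters $d,d'$ denote squarefree integers, and $E^d$ is the quadratic twist of $E$ by $d$. For a good prime $p$ set
\[
n_i^{\pm}(p)\coloneqq p+1\mp a_p(E_i),\qquad g_p^{\pm}\coloneqq\gcd\bigl(n_1^\pm(p),n_2^\pm(p)\bigr).
\]
Thus $g_p^+$ is the greatest common divisor of the two orders, and $g_p^-$ is that of the orders of their quadratic twists over $\F_p$. We call the pair \emph{unobstructed} if for every $n\geq1$ some good prime $p\nmid n$ has $\gcd(g_p^+g_p^-,n)=1$. We call it \emph{generic} if it is a Serre pair (see Section~\ref{S:Serre}) and none of $\disc E_1$, $\disc E_2$, and $\disc E_1\disc E_2$ is a square. Throughout, GRH means the Riemann hypothesis for Dedekind zeta functions. Artin's holomorphy conjecture is not used.

\begin{theorem}\label{Main}
Assume GRH. Let $E_1/\Q$ and $E_2/\Q$ be non-CM and not $\overline\Q$-isogenous.
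\begin{enumerate}
\item If the pair is generic, then for any $d\ne d'$ and all large $x$,
\[
\pico{E_1^d,E_2^d}(x)+\pico{E_1^{d'},E_2^{d'}}(x)\gg\frac{x}{\log x},
\]
with an implied constant depending on $E_1,E_2,d,d'$. In particular, $\ud(E_1^d,E_2^d)>0$ for all $d$ with at most one exception.
\item If the pair is unobstructed, then $\ud(E_1^d,E_2^d)>0$ for all but finitely many $d$.
\item In every case, for all $d$ with at most one exception, $\gcd(\#E_1^d(\F_p),\#E_2^d(\F_p))$ is bounded on a set of primes of positive upper density.
\end{enumerate}
\end{theorem}

Let $\mathcal F(T)$ be the set of elliptic curves $y^2=x^3+ax+b$ with $a,b\in\Z$, $|a|\le T^2$, $|b|\le T^3$, and $\gcd(a^3,b^2)$ free of twelfth powers. Let $\mathcal E(T)=\mathcal F(T)\times\mathcal F(T)$. Almost all pairs in $\mathcal E(T)$ are generic, which leads to the following.

\begin{corollary}\label{Half}
Assume GRH. As $T\to\infty$, at least $(\frac12+o(1))|\mathcal E(T)|$ of the pairs in $\mathcal E(T)$ are generic and satisfy $\ud(E_1,E_2)>0$.
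\end{corollary}

The same argument applies to the analogue of Serre's cyclicity problem for abelian surfaces.

\begin{corollary}\label{Cyclic}
Assume GRH, and let $(E_1,E_2)$ be generic. For all $d$ with at most one exception, the group $(E_1^d\times E_2^d)(\F_p)$ is cyclic for a set of primes of positive upper density.
\end{corollary}

Our second theorem does not assume GRH. It uses instead the recent zero-free half-plane for Dedekind zeta functions, which we state as Theorem~\ref{QRH}.

\begin{theorem}\label{Uncond}
There is an absolute constant $\delta>0$ with the following property. Let $\mathcal S$ be any set of primes of positive upper density. Then there is $c>0$ such that, for all large $T$, at least $c|\mathcal E(T)|$ pairs in $\mathcal E(T)$ are non-CM and not $\overline\Q$-isogenous, and satisfy
\begin{equation}\label{Star}
\text{every prime factor of }\gcd(\#E_1(\F_p),\#E_2(\F_p))\text{ exceeds $p^\delta$ and divides }p+1
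\end{equation}
for a set of primes $p\in\mathcal S$ of upper density at least $c$.
\end{theorem}

\begin{corollary}\label{Smooth}
Suppose that the primes $p$ for which $p+1$ has no prime factor in $(p^\delta,2\sqrt p\,]$ have positive upper density. Then $\ud(E_1,E_2)>0$ for a positive proportion of pairs.
\end{corollary}

\begin{remark}
The hypothesis of Corollary~\ref{Smooth} involves no elliptic curves. With $p-1$ in place of $p+1$, it follows from the Poisson--Dirichlet law in the preprint \cite{OAI2}. Li and Zhuang \cite{LZ} have transferred a weaker companion result from $p-1$ to $p+1$. We know of no written proof of the positive density statement for $p+1$, so we keep it as a hypothesis.
\end{remark}

\begin{remark}
We do not prove the asymptotic in Conjecture~\ref{Conj}, and we cannot identify the exceptional twist in Theorem~\ref{Main}, which presumably does not exist. For an individual pair over $\Q$ we obtain only upper density, because the twist that fails at $x$ might vary with $x$. Over a quadratic field both defects can disappear: Example~\ref{Ex2} gives an explicit pair whose counting function, under GRH, has exact order $x/\log x$.
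\end{remark}

We now describe the method. For $p\le x$, GRH shows that common prime factors $\ell$ are rare when $\ell$ is large but below about $x^{1/6}$. We make no attempt to show that the remaining ones are rare. Instead we use the fact that $g_p^+$ and $g_p^-$ both divide
\[
D_p\coloneqq a_p(E_1)-a_p(E_2),
\]
which has absolute value at most $4\sqrt x$. On average, small primes take up a definite share of $\log|D_p|$, and we show that too little remains for both $g_p^+$ and $g_p^-$ always to have a large prime factor. This use of logarithmic size goes back to Chebyshev, and Goldfeld \cite{Gold} applied it to shifted primes. For Theorem~\ref{Uncond} we compare many curves at the same prime, using the random coloring argument familiar from the two families theorem of Bollob\'as \cite{Bol}. Conclusions that hold apart from a few unidentified exceptions have their model in the work of Gupta and Murty \cite{GM} and Heath-Brown \cite{HB} on primitive roots. Our Chebotarev estimates combine the passage to solvable subgroups of Murty, Murty, and Saradha \cite{MMS} with a variant of Bella\"iche's Littlewood norm \cite{Bel}.

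The article is arranged as follows. Section~\ref{S:Prelim} collects the results we need on Galois images and prime counting, and Section~\ref{S:Mat} constructs the class functions to which they are applied. Section~\ref{S:Large} contains the main estimate for large common factors. Theorem~\ref{Main} and its corollaries are proved in Section~\ref{S:Twist}, and Theorem~\ref{Uncond} in Section~\ref{S:Uncond}. Section~\ref{S:Ex} gives examples.

\section{Preliminaries}\label{S:Prelim}

\subsection{Galois Representations for Products of Elliptic Curves}

The letters $p$ and $\ell$ denote primes. Let $G_\Q=\Gal(\overline\Q/\Q)$, let $\nu$ be its Haar probability measure, and let $\cyc\colon G_\Q\to\widehat\Z^\times$ be the cyclotomic character. Let $\chi_d$ be the character of $\Q(\sqrt d)$. Every quadratic character of $G_\Q$ factors through $\cyc$, and we also regard it as a character of $\widehat\Z^\times$.

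We call $\Omega\subseteq G_\Q$ \emph{Frobenian} if it is the preimage of a union of conjugacy classes in $\Gal(F/\Q)$ for some finite Galois extension $F/\Q$. We write $\Omega(x)$ for the set of good primes $p\le x$, unramified in $F$, with $\Frob_p\in\Omega$. By the Chebotarev density theorem, $|\Omega(x)|=(\nu(\Omega)+o(1))\Li(x)$.

For a commutative ring $R$, put $\Delta(R)=\{(A_1,A_2)\in\GL_2(R)^2:\det A_1=\det A_2\}$, and abbreviate $\Delta(\F_\ell)$ to $\Delta_\ell$. The action on the torsion of $E_1\times E_2$ gives representations
\[
\rho\colon G_\Q\to\Delta(\widehat\Z),\qquad \rho_\ell=(\rho_{E_1,\ell},\rho_{E_2,\ell})\colon G_\Q\to\Delta_\ell,
\]
and the common determinant is $\cyc$. For a good prime $p\neq\ell$, the characteristic polynomial of $\rho_{E_i,\ell}(\Frob_p)$ is $X^2-a_p(E_i)X+p$. Identifying a sign with $\pm1$, we therefore have
\begin{equation}\label{Eigen}
\ell\mid n_i^{\epsilon}(p)\iff \epsilon\text{ is an eigenvalue of }\rho_{E_i,\ell}(\Frob_p).
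\end{equation}
Moreover, for good $p\nmid 2d$,
\begin{equation}\label{TwistOrder}
\#E_i^d(\F_p)=n_i^{\chi_d(p)}(p).
\end{equation}

From now on, $E_1$ and $E_2$ are non-CM and not $\overline\Q$-isogenous. By Serre's theorem \cite[Th\'eor\`eme 6]{Se72}, together with Faltings's isogeny theorem, $\rho(G_\Q)$ is open in $\Delta(\widehat\Z)$.

\begin{lemma}\label{Indep}
Let $F/\Q$ be a finite Galois extension. There is an even integer $M$ such that, with $F'=F(E_1[M],E_2[M])$, the natural map
\[
G_\Q\longrightarrow\Gal(F'/\Q)\times\prod_{\ell\nmid M}\Delta_\ell
\]
is surjective.
\end{lemma}

\begin{proof}
The group $\rho(\Gal(\overline\Q/F))$ is open, so it contains the kernel of reduction modulo some even $M$. Every element of that kernel is then the image of an automorphism fixing $F'$. The kernel contains $\prod_{\ell\nmid M}\Delta(\Z_\ell)$, which surjects onto $\prod_{\ell\nmid M}\Delta_\ell$.
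\end{proof}

\subsection{Serre Pairs}\label{S:Serre}

Following Jones \cite{Jones}, $(E_1,E_2)$ is a \emph{Serre pair} if $\rho(G_\Q)$ has index $4$ in $\Delta(\widehat\Z)$. Such a pair is non-CM and not $\overline\Q$-isogenous. Let $\xi_E$ be the character of $\Q(\sqrt{\disc E})$, and let $\sgn$ be the sign character of $\GL_2(\F_2)\simeq S_3$. The action on the points of order two gives $\sgn\circ\rho_{E,2}=\xi_E$.

\begin{lemma}\label{SerreImage}
Let $(E_1,E_2)$ be a Serre pair, and choose $\sigma\in G_\Q$ at random. Conditionally on $\cyc(\sigma)=t$, the matrices $\rho_{E_i,\ell}(\sigma)$, for $i=1,2$ and all $\ell$, are independent. For odd $\ell$ they are uniform among the matrices of determinant $t$, and for $\ell=2$ they are uniform among the matrices of sign $\xi_{E_i}(t)$. In particular, $\rho_\ell$ is surjective for every odd $\ell$.
\end{lemma}

\begin{proof}
The image of $\rho$ lies in the group
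\[
\{(A_1,A_2)\in\Delta(\widehat\Z):\sgn(A_i\bmod 2)=\xi_{E_i}(\det A_i)\text{ for }i=1,2\}.
\]
This group has index $4$, since $\SL_2(\widehat\Z)$ surjects onto $\GL_2(\F_2)$. It therefore equals the image. Its fiber over $t$ is a coset of the square of $\ker(\sgn|_{\SL_2(\Z_2)})\times\prod_{\ell>2}\SL_2(\Z_\ell)$, and the assertions follow.
\end{proof}

\begin{lemma}\label{MostGeneric}
The proportion of generic pairs in $\mathcal E(T)$ tends to $1$ as $T\to\infty$.
\end{lemma}

\begin{proof}
We have $|\mathcal E(T)|\asymp T^{10}$, and by \cite[Theorem 1.2]{Jones} only $O(T^9(\log T)^{O(1)})$ of these pairs are not Serre pairs. Now let $\ell\ge5$, and let $a$ and $v$ be units modulo $\ell$. Then $v(4a^3+27b^2)$ is a nonresidue for $\ell/2+O(1)$ classes $b$. Hence each of $\disc E_1$, $\disc E_2$, and their product is a nonresidue for a proportion $\frac12+O(1/\ell)$ of the coefficient vectors modulo $\ell$. Applying the Chinese remainder theorem with arbitrarily many primes $\ell$ shows that each is a square for only $o(T^{10})$ pairs.
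\end{proof}

\subsection{The Chebotarev Density Theorem}

For $\frac12\le\theta<1$, let $\mathrm{GRH}(\theta)$ be the assertion that no Dedekind zeta function vanishes in $\operatorname{Re}s>\theta$. The following is a result of recent preprints which build on \cite{OAI1}. We use it only in Section~\ref{S:Uncond}.

\begin{theorem}[Cureton--Thorner \cite{CT}; Liu {\cite[Main theorem]{Liu}}]\label{QRH}
$\mathrm{GRH}(\theta)$ holds for some $\theta<1$.
\end{theorem}

The value in \cite{CT} is $31/32$, and \cite{Liu} gives a value slightly below $7/8$.

Let $f$ be a class function on a finite group $G$, and let $\E f$ be its mean. Define $\|f\|$ to be the infimum of $\sum_j|c_j|\,[G:H_j]$ over all expressions
\[
f=\sum_jc_j\Ind_{H_j}^G\psi_j
\]
with $c_j\in\mathbb C$ and $\psi_j$ a one-dimensional character of $H_j\le G$. Such expressions exist by Artin's induction theorem. Clearly $|f|\le\|f\|$, and $\|f\otimes f'\|\le\|f\|\,\|f'\|$ on a product of two groups. If $\phi$ is a homomorphism from $H\le G$ onto an abelian group $A$ and $a\in A$, then expanding $\one_{\phi=a}$ in characters of $A$ gives
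\begin{equation}\label{Coset}
\E\bigl(\Ind_H^G\one_{\phi=a}\bigr)=\frac1{|A|},\qquad \bigl\|\Ind_H^G\one_{\phi=a}\bigr\|\le[G:H].
\end{equation}

The next lemma is standard in substance; compare \cite{MMS,Bel} and, for $\theta>\frac12$, \cite{FSW}.

\begin{lemma}\label{Cheb}
Assume $\mathrm{GRH}(\theta)$. Let $L/\Q$ be finite and Galois with group $G$, and let $Q$ be $|G|$ times the product of the ramified primes. For every class function $f$ on $G$ and $x\ge2$,
\[
\sum_{\substack{p\le x\\ p\text{ unramified}}}f(\Frob_p)=(\E f)\Li(x)+O_\theta\bigl(\|f\|\,x^\theta\log^2(Qx)\bigr).
\]
\end{lemma}

\begin{proof}
By linearity we may take $f=\Ind_H^G\psi$ and prove the estimate with $n=[G:H]$ in place of $\|f\|$. The Artin $L$-function of $f$ has degree $n$ and is a Hecke $L$-function of $L^H$. It is holomorphic apart from a pole of order $\E f\in\{0,1\}$ at $s=1$. Its nontrivial zeros are zeros of the zeta function of $L^{\ker\psi}$, so their real parts lie in $[1-\theta,\theta]$.

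The logarithm of its conductor is $O(n\log Q)$ by \cite[Proposition 2.5]{MMS}. It therefore has $O(n\log(Q(|t|+2)))$ nontrivial zeros with imaginary part in $[t,t+1]$ \cite[Proposition 5.7]{IK}. The explicit formula \cite[\S\S5.6--5.7]{IK}, truncated at height $x$, now shows that the associated Chebyshev function is $(\E f)x+O_\theta(nx^\theta\log^2(Qx))$. Higher prime powers and ramified primes contribute $O(n\sqrt x+n\log Q)$. Partial summation completes the proof.
\end{proof}

\section{Counting Matrices}\label{S:Mat}

In this section we bound the norms of the six class functions that we need.

\begin{lemma}\label{Six}
Let $\ell$ be odd and $\epsilon,\epsilon'\in\{\pm1\}$. For each condition $(j)$ below on $(A_1,A_2)\in\Delta_\ell$, there is a class function $f_j\ge0$ which is at least $1$ wherever the condition holds, with $\E f_j=m_j$ and $\|f_j\|\le b_j$. For $j=4,5,6$, it is the indicator function of the condition.
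\begin{center}
\renewcommand{\arraystretch}{1.45}
\begin{tabular}{clcc}
$j$ & Condition & $m_j$ & $b_j$\\ \hline
$1$ & $\epsilon$ is an eigenvalue of $A_1$, and $\epsilon'$ of $A_2$ & $(\ell-1)^{-2}$ & $(\ell+1)^2$\\
$2$ & $\epsilon$ is an eigenvalue of $A_1$ & $(\ell-1)^{-1}$ & $\ell+1$\\
$3$ & $1$ and $-1$ are eigenvalues of $A_1$ & $(\ell-1)^{-2}$ & $\ell+1$\\
$4$ & $\det A_1=-1$ & $(\ell-1)^{-1}$ & $1$\\
$5$ & equal characteristic polynomials with two distinct roots in $\F_\ell$ & $\frac{\ell-2}{2(\ell-1)^2}$ & $(\ell+1)^2$\\
$6$ & equal and irreducible characteristic polynomials & $\frac{\ell}{2(\ell+1)^2}$ & $\ell^4$
\end{tabular}
\end{center}
\end{lemma}

\begin{proof}
Let $B_1\le\Delta_\ell$ be the subgroup on which $A_1$ is upper triangular, and $B$ the subgroup on which both matrices are. Their coset spaces are $\mathbb P^1(\F_\ell)$ and $\mathbb P^1(\F_\ell)^2$. Let $s_i$ and $t_i$ be the upper and lower diagonal entries of $A_i$. With all inductions taken to $\Delta_\ell$, put
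\[
f_1=\Ind_B\one_{s_1=\epsilon,\,s_2=\epsilon'},\quad f_2=\Ind_{B_1}\one_{s_1=\epsilon},\quad f_3=\Ind_{B_1}\one_{s_1=1,\,t_1=-1},\quad f_4=\one_{\det=-1}.
\]
The first three count eigenlines, or pairs of eigenlines, with the prescribed eigenvalues. Cases (1)--(4) follow from \eqref{Coset}.

For (5), put $f_5=\frac12\Ind_B(\one_{s_1=s_2}-\one_{s_1=s_2=t_1})$. Then $2f_5$ counts the pairs of eigenlines of $A_1$ and $A_2$ having a common eigenvalue $s$ with $s^2\ne\det A_1$. Since the determinants agree, this count is $2$ if condition (5) holds and $0$ otherwise. Applying \eqref{Coset} to the homomorphisms $s_1/s_2$ and $(s_1/s_2,\,s_1/t_1)$ gives $\E f_5=\frac12((\ell-1)^{-1}-(\ell-1)^{-2})$ and $\|f_5\|\le(\ell+1)^2$.

For (6), let $C\simeq\F_{\ell^2}^\times$ be a nonsplit Cartan subgroup of $\GL_2(\F_\ell)$, and let $H=\Delta_\ell\cap(C\times C)$. This abelian group has order $(\ell-1)(\ell+1)^2$. Since $|\Delta_\ell|=\ell^2(\ell-1)^3(\ell+1)^2$, its index is $\ell^2(\ell-1)^2$. Put
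\[
Y=\{(c,c):c\in C\smallsetminus\F_\ell^\times\},\qquad f_6=\tfrac12\Ind_H\one_Y.
\]
As $Y$ is the difference of two nested subgroups of $H$, \eqref{Coset} gives $\|f_6\|\le\ell^4$. Also $\E f_6=|Y|/(2|H|)=m_6$. An element $(c,c)\in Y$ has centralizer $H$. Because $\det\colon C\to\F_\ell^\times$ is surjective, its conjugacy class in $\Delta_\ell$ consists of all pairs in which both matrices have the characteristic polynomial of $c$. This class meets $Y$ in exactly the two elements $(c,c)$ and $(c^\ell,c^\ell)$. The formula for an induced class function now shows that $f_6$ is the indicator function of condition (6).
\end{proof}

\begin{proposition}\label{Counts}
Assume $\mathrm{GRH}(\theta)$, and let $\Omega$ be Frobenian. There is $\ell_0$ such that, for $\ell_0<\ell\le x$, the number of $p\in\Omega(x)\smallsetminus\{\ell\}$ for which $\rho_\ell(\Frob_p)$ satisfies condition $(j)$ is at most
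\[
m_j\,\nu(\Omega)\Li(x)+O\bigl(b_j\,x^\theta\log^2x\bigr),
\]
with equality for $j=4,5,6$. The implied constant depends only on $E_1,E_2,\Omega,\theta$. If $\Omega=G_\Q$, then this holds for every odd $\ell\le x$ such that $\rho_\ell$ is surjective.
\end{proposition}

\begin{proof}
Let $F$ define $\Omega$. By Lemma~\ref{Indep}, for all large $\ell$ the field $F(E_1[\ell],E_2[\ell])$ has Galois group $\Gal(F/\Q)\times\Delta_\ell$. Apply Lemma~\ref{Cheb} to $\one_\Omega\otimes f_j$, noting that $Q\ll\ell^8$. Omitting the boundedly many bad primes changes the sum by $O(b_j)$. When $\Omega=G_\Q$, take $F=\Q$.
\end{proof}

In applying \eqref{Eigen}, the single prime $p=\ell$ is absorbed by the error term.

\section{Large Common Prime Factors}\label{S:Large}

Throughout this section we assume GRH, and we set
\[
\kappa\coloneqq1-\log\frac{1083}{400}=0.00397\ldots.
\]
It is positive because $1083/400=2.7075<e$. Fix $z_0\ge2$ such that $\rho_\ell$ is surjective for all $\ell>z_0$. Our goal is the following estimate.

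\begin{proposition}\label{Key}
Let $\Omega$ be Frobenian, and let $z\ge z_0$ be an integer. Then
\[
\liminf_{x\to\infty}\frac1{\Li(x)}\sum_{p\in\Omega(x)}\frac12\,\#\{\epsilon: g_p^\epsilon\text{ has no prime factor}>z\}\ \ge\ \kappa\,\nu(\Omega)-\frac1{z-1}.
\]
\end{proposition}

We first bound the number of primes with $D_p=0$. Estimates of this kind appear in \cite{CHW}, with exponent $6/7$ under GRH. Our argument needs the exponent $5/6$.

\begin{lemma}\label{Equal}
The number $Z(x)$ of good primes $p\le x$ with $D_p=0$ is $O(x^{5/6}\log^2x)$.
\end{lemma}

\begin{proof}
Let $p$ be such a prime, and put $m=a_p(E_1)^2-4p$, so that $-4x\le m<0$. Let $v=x^{1/6}$. By Lemma~\ref{Cheb} for $\Q(\sqrt m)$, there are $\gg v/\log v$ primes $\ell\in(v,2v]$ with $\ell\neq p$ and $(\frac m\ell)=1$, uniformly in $p$. For each of them, $\rho_\ell(\Frob_p)$ satisfies condition (5). Proposition~\ref{Counts} therefore gives
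\[
Z(x)\frac v{\log v}\ll\sum_{v<\ell\le2v}\Bigl(\frac x\ell+\ell^2\sqrt x\log^2x\Bigr)\ll\frac v{\log v}\,x^{5/6}\log^2x.\qedhere
\]
\end{proof}

In proving Proposition~\ref{Key} we may assume that $\nu(\Omega)>0$. Fix $0<\eta<1/100$, and write
\[
y=x^{1/6-\eta},\qquad\lambda(\ell)=\frac{\log\ell}{\log x},\qquad X=\nu(\Omega)\Li(x).
\]
Let $\Omega^*(x)$ be the set of $p\in\Omega(x)$ with $D_p\ne0$. For such $p$ define
\[
L(p)\coloneqq\sum_{\substack{\ell>y\\ \ell\mid g_p^+g_p^-}}\lambda(\ell),
\]
where each prime $\ell$ is counted once.

\begin{lemma}\label{Budget}
We have $\sum_{p\in\Omega^*(x)}L(p)\le\bigl(\frac{11}{30}+\eta+o(1)\bigr)X$.
\end{lemma}

\begin{proof}
Let $S(p)$ be the sum of $\lambda(\ell)$ over the primes $\ell>\ell_0$, $\ell\ne p$, such that either
\begin{itemize}
\item $\ell\le y$ and $\rho_\ell(\Frob_p)$ satisfies condition (5), or
\item $\ell\le x^{1/10-\eta}$ and $\rho_\ell(\Frob_p)$ satisfies condition (6).
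\end{itemize}
The two conditions are mutually exclusive. We have $m_5,m_6=\frac1{2\ell}+O(\ell^{-2})$, and $\sum_{\ell\le x^\beta}\lambda(\ell)/\ell\to\beta$ by Mertens's theorem. When Proposition~\ref{Counts} is summed over these $\ell$, the errors total
\[
O\bigl((y^3+x^{1/2-5\eta})\sqrt x\log^2x\bigr)=o(X).
\]
Hence
\[
\sum_{p\in\Omega(x)}S(p)=\Bigl(\frac12\Bigl(\frac16-\eta\Bigr)+\frac12\Bigl(\frac1{10}-\eta\Bigr)+o(1)\Bigr)X=\Bigl(\frac2{15}-\eta+o(1)\Bigr)X.
\]
Since $S(p)\le y$, Lemma~\ref{Equal} shows that the primes with $D_p=0$ contribute $O(x^{1-\eta}\log^2x)$. The same formula therefore holds for the sum over $\Omega^*(x)$.

Every prime counted in $S(p)$ divides $D_p$ and is at most $y$. Every prime counted in $L(p)$ exceeds $y$, and it also divides $D_p$, because $n_1^\pm(p)-n_2^\pm(p)=\mp D_p$. For $p\in\Omega^*(x)$, the Hasse bound thus gives
\[
S(p)+L(p)\le\frac{\log(4\sqrt x)}{\log x}=\frac12+o(1).
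\]
Summing over $p$ proves the lemma, as $\frac12-\frac2{15}=\frac{11}{30}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Key}]
For $p\in\Omega^*(x)$, let $b(p)$ be one half of the number of signs $\epsilon$ for which $g_p^\epsilon$ has a prime factor exceeding $y$. Put $u=19/40$, and write $r_+=\max(r,0)$.

A prime $\ell>y$ accounts for at most $\frac12$ in $b(p)$ if it divides exactly one of $g_p^+$ and $g_p^-$, and for at most $1$ if it divides both. For $w\in\{\frac12,1\}$ we have $w\le\lambda(\ell)/u+(w-\lambda(\ell)/u)_+$. Since $g_p^\epsilon\mid n_1^\epsilon(p)$, it follows that
\begin{equation}\label{Pointwise}
b(p)\le\frac{L(p)}u+\sum_{\epsilon}\sum_{\substack{\ell>y\\ \ell\mid n_1^\epsilon(p)}}\Bigl(\frac12-\frac{\lambda(\ell)}u\Bigr)_++\sum_{\substack{\ell>y\\ \ell\mid n_1^+(p),\ \ell\mid n_1^-(p)}}\Bigl(1-\frac{\lambda(\ell)}u\Bigr)_+.
\end{equation}
We sum the last two terms over $p\in\Omega(x)$, using Proposition~\ref{Counts} and Mertens's theorem.

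The middle term involves only $\ell\le x^{u/2}$. We apply case (2), whose errors total $O(x^{u+1/2}\log^2x)=o(X)$. The sum is at most $X$ times
\[
2\int_{1/6-\eta}^{u/2}\Bigl(\frac12-\frac\alpha u\Bigr)\frac{d\alpha}\alpha+o(1)=\log(3u)-1+\frac1{3u}+O(\eta)+o(1).
\]

In the last term, case (3) bounds the contribution of $y<\ell\le x^{1/4-\eta}$ by
\[
O\bigl(X/y+x^{1-2\eta}\log^2x\bigr)=o(X).
\]
For $x^{1/4-\eta}<\ell\le x^u$ we use only that $\ell$ divides $n_1^+(p)+n_1^-(p)=2(p+1)$. Case (4) applies, with errors totaling $O(x^{u+1/2}\log^2x)$. This range contributes at most $X$ times
\[
\int_{1/4-\eta}^{u}\Bigl(1-\frac\alpha u\Bigr)\frac{d\alpha}\alpha+o(1)=\log(4u)-1+\frac1{4u}+O(\eta)+o(1).
\]

Now $\frac{11}{30}+\frac13+\frac14=\frac{19}{20}=2u$ and $12u^2=\frac{1083}{400}$. Combining these bounds with \eqref{Pointwise} and Lemma~\ref{Budget}, we obtain
\begin{equation}\label{BadMean}
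\sum_{p\in\Omega^*(x)}b(p)\le\bigl(\log(12u^2)+O(\eta)+o(1)\bigr)X=\bigl(1-\kappa+O(\eta)+o(1)\bigr)X.
\end{equation}

It remains to treat $z<\ell\le y$. By case (1) with $\Omega=G_\Q$, for each sign $\epsilon$ the number of good $p\le x$ for which $g_p^\epsilon$ has a prime factor in this range is at most
\[
\sum_{z<\ell\le y}\Bigl(\frac{\Li(x)}{(\ell-1)^2}+O(\ell^2\sqrt x\log^2x)\Bigr)\le\Bigl(\frac1{z-1}+o(1)\Bigr)\Li(x).
\]
Subtract this and \eqref{BadMean} from $|\Omega^*(x)|=(1+o(1))X$. Letting $x\to\infty$ and then $\eta\to0$ proves the proposition.
\end{proof}

\section{Coprime Reductions in Twist Families}\label{S:Twist}

We now impose the conditions at small primes. Let $\mathcal U_z$ be the set of $\sigma\in G_\Q$ such that, for every $\ell\le z$, neither $1$ nor $-1$ is a common eigenvalue of $\rho_{E_1,\ell}(\sigma)$ and $\rho_{E_2,\ell}(\sigma)$. Let $\mathcal V_z\subseteq\mathcal U_z$ be the subset on which, in addition, $\rho_{E_i,\ell}(\sigma)\ne\pm I$ for $i=1,2$ and all $\ell\le z$. Both sets are Frobenian. Put $\mathcal U=\bigcap_z\mathcal U_z$ and $\mathcal V=\bigcap_z\mathcal V_z$.

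By \eqref{Eigen}, a good prime $p>z$ has $\Frob_p\in\mathcal U_z$ exactly when $g_p^+g_p^-$ has no prime factor up to $z$. By compactness, an unobstructed pair therefore has $\mathcal U\ne\varnothing$.

\begin{lemma}\label{Positive}
Let $\Omega$ be Frobenian, and let $\mathcal W$ be $\mathcal U$ or $\mathcal V$. If $\Omega\cap\mathcal W\ne\varnothing$, then $\nu(\Omega\cap\mathcal W)>0$.
\end{lemma}

\begin{proof}
Let $F$ define $\Omega$, let $M$ and $F'$ be as in Lemma~\ref{Indep}, and fix $\sigma\in\Omega\cap\mathcal W$. An element which agrees with $\sigma$ on $F'$ and satisfies the conditions defining $\mathcal W$ at all $\ell\nmid M$ lies in $\Omega\cap\mathcal W$. By Lemmas~\ref{Indep} and~\ref{Six}(1), these elements have measure at least
\[
\frac1{[F':\Q]}\prod_{\ell\nmid M}\Bigl(1-\frac2{(\ell-1)^2}-\frac4{|\GL_2(\F_\ell)|}\Bigr).
\]
Every $\ell$ here is odd, so each factor is positive, and the product converges.
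\end{proof}

\begin{lemma}\label{GenericLocal}
Let $(E_1,E_2)$ be generic. If $t\in\widehat\Z^\times$ has $\xi_{E_i}(t)=1$ for some $i$, then there is $\sigma\in\mathcal V$ with $\cyc(\sigma)=t$. Consequently, every nontrivial quadratic character $\chi$ takes the value $-1$ somewhere on $\mathcal V$.
\end{lemma}

\begin{proof}
The proof of Lemma~\ref{SerreImage} shows that we may prescribe the matrices $\rho_{E_i,\ell}(\sigma)$ freely, subject to the stated determinants and signs. For odd $\ell$, choose both with determinant $t$ and trace different from $\pm(1+t)$. They then have neither $1$ nor $-1$ as an eigenvalue. For $\ell=2$, let $\rho_{E_i,2}(\sigma)$ have order $3$ if $\xi_{E_i}(t)=1$, and order $2$ otherwise. Neither matrix is the identity, and at least one has no eigenvalue in $\F_2$. Thus $\sigma\in\mathcal V$.

Since $\xi_{E_1}\ne\xi_{E_2}$, some $\xi_{E_i}$ differs from $\chi$. There is then $t$ with $\chi(t)=-1$ and $\xi_{E_i}(t)=1$.
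\end{proof}

\begin{theorem}\label{Quant}
Assume GRH. For every Frobenian set $\Omega$,
\[
\liminf_{x\to\infty}\frac{\#\{p\in\Omega(x):g_p^+=1\}+\#\{p\in\Omega(x):g_p^-=1\}}{\pi(x)}\ \ge\ 2\kappa\,\nu(\Omega\cap\mathcal U).
\]
\end{theorem}

\begin{proof}
Apply Proposition~\ref{Key} to $\Omega\cap\mathcal U_z$. If $p>z$ has Frobenius in this set and $g_p^\epsilon$ has no prime factor exceeding $z$, then $g_p^\epsilon=1$. The left side is therefore at least $2\kappa\,\nu(\Omega\cap\mathcal U)-2/(z-1)$. Now let $z\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
For $d\ne d'$, let $\Omega_{d,d'}$ be the Frobenian set on which $\chi_d\chi_{d'}=-1$. By \eqref{TwistOrder}, at all but finitely many primes with Frobenius in this set, the greatest common divisors for $(E_1^d,E_2^d)$ and $(E_1^{d'},E_2^{d'})$ are $g_p^+$ and $g_p^-$ in some order. Theorem~\ref{Quant} gives
\begin{equation}\label{TwoTwists}
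\pico{E_1^d,E_2^d}(x)+\pico{E_1^{d'},E_2^{d'}}(x)\ge\bigl(2\kappa\,\nu(\Omega_{d,d'}\cap\mathcal U)+o(1)\bigr)\pi(x).
\end{equation}
For a generic pair the constant is positive by Lemmas~\ref{Positive} and~\ref{GenericLocal}. Hence $\ud$ cannot vanish for two different twists, which proves (1).

For (2), we have $\nu(\mathcal U)>0$ by Lemma~\ref{Positive}. If $\ud$ vanishes for both $d$ and $d'$, then \eqref{TwoTwists} and Lemma~\ref{Positive} show that $\chi_d\chi_{d'}=1$ on $\mathcal U$. If it vanished for infinitely many twists, then $\mathcal U$ would lie in the common kernel of infinitely many quadratic characters. That kernel has measure zero, a contradiction.

For (3), apply Proposition~\ref{Key} to $\Omega_{d,d'}$, which has measure $\frac12$, choosing $z$ so that $1/(z-1)\le\kappa/4$. For at least one of the two twists, the greatest common divisor has no prime factor exceeding $z$ on a set of primes of upper density at least $\kappa/4$. For each $\ell\le z$, the $\ell$-adic image of $E_1$ is open in $\GL_2(\Z_\ell)$, and the locus $\det(I-A^2)=0$ has measure zero in it. Hence the density of primes with $\ell^k\mid n_1^+(p)n_1^-(p)$ tends to $0$ as $k\to\infty$. Discarding these primes for a sufficiently large $k$ leaves a set of positive upper density on which the greatest common divisor is bounded. So (3) cannot fail for both $d$ and $d'$.
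\end{proof}

\begin{proof}[Proof of Corollary~\ref{Half}]
Simultaneous twisting by $-1$ changes the sign of both coefficients $b$, so it is an involution of $\mathcal E(T)$. It preserves the discriminants, and by Lemma~\ref{MostGeneric} all but $o(|\mathcal E(T)|)$ pairs are generic together with their image. By Theorem~\ref{Main}(1), each orbit consisting of generic pairs has a member with $\ud>0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cyclic}]
Fix $d\ne d'$. Serre's theorem \cite[Theorem 1.1]{CM} states that, under GRH, a non-CM curve $E$ has cyclic reduction at a set of primes of density $\sum_n\mu(n)/[\Q(E[n]):\Q]$. This series converges absolutely. Its sum is therefore the limit, as $z\to\infty$, of the density of primes that split completely in no $\Q(E[\ell])$ with $\ell\le z$. It follows that the primes $p$ with $\Frob_p\in\mathcal V_z$ at which one of $E_1^d,E_2^d,E_1^{d'},E_2^{d'}$ has noncyclic reduction have upper density $e(z)$, where $e(z)\to0$.

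Apply Proposition~\ref{Key} to $\Omega_{d,d'}\cap\mathcal V_z$, and discard these primes. A product of two cyclic groups of coprime orders is cyclic. Hence the primes at which one of the two surfaces has cyclic reduction have lower density at least
\[
\kappa\,\nu(\Omega_{d,d'}\cap\mathcal V)-\frac1{z-1}-e(z).
\]
This is positive for large $z$, by Lemmas~\ref{Positive} and~\ref{GenericLocal}.
\end{proof}

\section{Coprime Reductions without GRH}\label{S:Uncond}

Fix $\theta$ as in Theorem~\ref{QRH}, and put $\delta=(1-\theta)/4$ and $r=\lfloor1/\delta\rfloor+1$. For a curve $E$, write $n_E^\pm(p)=p+1\mp a_p(E)$. The range in which we can count primes is now too short for the argument of Section~\ref{S:Large}. We replace that argument with a combinatorial one.

\begin{lemma}\label{Families}
Let $(A_i,B_i)_{i\in I}$ be a finite family of pairs of sets with $|A_i|,|B_i|\le r$ and $A_i\cap B_i=\varnothing$. Then there is $J\subseteq I$ with $|J|\ge4^{-r}|I|$ such that $A_i\cap B_j=\varnothing$ for all $i,j\in J$.
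\end{lemma}

\begin{proof}
Color the elements of all the sets red or blue, independently and uniformly. Let $J$ consist of the $i$ for which $A_i$ is entirely red and $B_i$ is entirely blue. Then $J$ has the required disjointness property, and its expected size is at least $4^{-r}|I|$.
\end{proof}

The set $\mathcal S$ in Theorem~\ref{Uncond} need not be equidistributed in Chebotarev classes. To deal with small primes, we therefore show that almost every prime is favorable for many curves at once. For an integer $z\ge3$, put
\[
w\coloneqq\prod_{2<\ell\le z}\Bigl(1-\frac1{\ell-1}\Bigr)\gg\frac1{\log z}.
\]

\begin{lemma}\label{Variance}
Let $\mathcal F$ be a set of $n\geq1$ elliptic curves in which at most $\eta n^2$ ordered pairs are not generic. Let $I_p$ be the set of $E\in\mathcal F$ such that $n_E^+(p)$ has no prime factor up to $z$. Then the primes with $|I_p|<wn/6$ have density at most $36\eta/w^2$.
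\end{lemma}

\begin{proof}
For $\sigma\in G_\Q$, let $X_E(\sigma)$ be $1$ if no $\rho_{E,\ell}(\sigma)$ with $\ell\le z$ has eigenvalue $1$, and let it be $0$ otherwise. By \eqref{Eigen}, $|I_p|=\sum_EX_E(\Frob_p)$ for all large $p$.

For $t\in\widehat\Z^\times$, let $W(t)$ be the product, over $2<\ell\le z$, of the proportion of matrices of determinant $t$ in $\GL_2(\F_\ell)$ without eigenvalue $1$. There are $\ell(\ell^2-1)$ matrices of determinant $t$, and each of the $\ell+1$ lines is fixed pointwise by $\ell$ of them. Hence $w\le W(t)\le1$. Put
\[
Y_E(\sigma)=\frac{X_E(\sigma)}{W(\cyc\sigma)}-\frac13,\qquad\text{so that}\quad|Y_E|\le\frac1w.
\]

In $\GL_2(\F_2)$, the matrices without eigenvalue $1$ are two of the three even elements. So if $(E,E')$ is generic, Lemma~\ref{SerreImage} shows that, conditionally on $\cyc(\sigma)=t$, the variables $Y_E$ and $Y_{E'}$ are independent with means $\xi_E(t)/3$ and $\xi_{E'}(t)/3$. As $\xi_E\xi_{E'}\neq1$, we get $\int Y_EY_{E'}\,d\nu=0$. Therefore
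\[
\int\Bigl(\frac1n\sum_{E\in\mathcal F}Y_E\Bigr)^2d\nu\le\frac\eta{w^2}.
\]
If $\sum_EX_E<wn/6$, then $\frac1n\sum_EY_E<-\frac16$. The lemma follows from Chebyshev's inequality and the Chebotarev density theorem.
\end{proof}

\begin{proposition}\label{FamilyProp}
Let $\mathcal S'$ be a set of primes of upper density $s>0$ on which $\chi_d=-1$. There are $\eta,c'>0$, depending only on $s$, with the following property. Let $\mathcal F$ be a set of $n\geq 1$ elliptic curves in which at most $\eta n^2$ ordered pairs are not generic. Then for at least $c'n^2$ generic pairs $(E,E')\in\mathcal F^2$, the primes of $\mathcal S'$ at which $(E,(E')^d)$ satisfies \eqref{Star} have upper density at least $c'$.
\end{proposition}

\begin{proof}
Put $\gamma=16^{-r}w^2/36$. Since $\gamma\gg(\log z)^{-2}$, we can choose $z$ with $1/(z-1)\le s\gamma/8$. Then choose $\eta>0$ with $\eta\le s\gamma/8$ and $36\eta/w^2\le s/2$. Fix $\mathcal F$, and let $x\to\infty$ along a sequence on which $\mathcal S'$ attains its upper density. By Lemma~\ref{Variance}, at least $(s/2+o(1))\pi(x)$ primes $p\le x$ in $\mathcal S'$ are good for all curves of $\mathcal F$, do not divide $2d$, and have $|I_p|\ge wn/6$.

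Fix such a prime. For $E\in I_p$, define
\[
A_E=\{\ell>x^\delta:\ell\mid n_E^+(p),\ \ell\nmid p+1\},\qquad B_E=\{\ell>x^\delta:\ell\mid n_E^-(p),\ \ell\nmid p+1\}.
\]
Since $1\le n_E^\pm(p)\le4x$, these sets have at most $r$ elements when $x$ is large. They are disjoint because $n_E^+(p)+n_E^-(p)=2(p+1)$. Lemma~\ref{Families} gives $J_p\subseteq I_p$ with $|J_p|^2\ge\gamma n^2$ and $A_E\cap B_{E'}=\varnothing$ for all $E,E'\in J_p$.

For $E,E'\in J_p$, the orders of $E$ and $(E')^d$ over $\F_p$ are $n_E^+(p)$ and $n_{E'}^-(p)$. They have no common prime factor up to $z$, and every common prime factor exceeding $x^\delta$ divides $p+1$. Thus \eqref{Star} holds unless they have a common prime factor in $(z,x^\delta]$.

We have found at least $(s\gamma/2+o(1))n^2\pi(x)$ triples $(p,E,E')$ with $E,E'\in J_p$. At most $\eta n^2\pi(x)$ of them involve a pair that is not generic. For a generic pair, $\rho_\ell$ is surjective for all odd $\ell$. By case (1) of Proposition~\ref{Counts}, the number of $p\le x$ for which $n_E^+(p)$ and $n_{E'}^-(p)$ have a common prime factor in $(z,x^\delta]$ is then at most
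\[
\frac{\Li(x)}{z-1}+O_{E,E'}\bigl(x^{\theta+3\delta}\log^2x\bigr)=\Bigl(\frac1{z-1}+o(1)\Bigr)\pi(x).
\]
So at least $(s\gamma/4+o(1))n^2\pi(x)$ triples involve a generic pair and satisfy \eqref{Star}.

Since $\mathcal F$ is finite, the upper densities attached to the generic pairs have sum at least $s\gamma n^2/4$. Each is at most $1$, so the proposition holds with $c'=s\gamma/8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Uncond}]
There is a $d$ such that $\mathcal S'=\{p\in\mathcal S:\chi_d(p)=-1\}$ has positive upper density. Otherwise, apart from a set of density zero, $\mathcal S$ would split completely in any given multiquadratic field, and so would have density zero.

By Lemma~\ref{MostGeneric}, Proposition~\ref{FamilyProp} applies to $\mathcal F(T/|d|)$ for all large $T$. The map $(E,E')\mapsto(E,(E')^d)$ sends $\mathcal E(T/|d|)$ injectively into $\mathcal E(T)$. It carries generic pairs to pairs that are non-CM and not $\overline\Q$-isogenous. Since $|\mathcal E(T/|d|)|\gg_d|\mathcal E(T)|$, the theorem follows.
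\end{proof}

\begin{proof}[Proof of Corollary~\ref{Smooth}]
Apply Theorem~\ref{Uncond} with $\mathcal S$ the set of primes in the hypothesis. Suppose that $p\in\mathcal S$ satisfies \eqref{Star} and that $\ell$ divides both orders. Then $\ell\mid p+1$, so $\ell>2\sqrt p$ and $\ell\mid a_p(E_1)$. The Hasse bound forces $a_p(E_1)=0$. For a non-CM curve, such primes have density zero \cite[\S8]{Se81}.
\end{proof}

\section{Examples}\label{S:Ex}

\begin{example}\label{Ex1}
The curves
\[
E_1\colon y^2+y=x^3-81x+290,\qquad E_2\colon y^2+y=x^3-3x-2
\]
are shown to form a Serre pair in \cite[Section 7]{HLMW}. Their discriminants are $-3^9\cdot11^2$ and $3^4\cdot5$, so the pair is generic. Under GRH, for every squarefree $d$ with at most one exception, there is a set of primes of positive upper density at which $E_1^d$ and $E_2^d$ have cyclic reductions of coprime orders.
\end{example}

\begin{example}\label{Ex2}
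Conjecture~\ref{Conj} is also proposed over number fields in \cite{HLMW}. Let $K=\Q(\sqrt2)$, and let $E_1',E_2'$ be the twists over $K$ of the curves in Example~\ref{Ex1} by $1+\sqrt2$. They are non-CM and not $\overline K$-isogenous. We claim that, under GRH,
\[
\#\{\mathfrak p:N\mathfrak p\le x,\ \gcd(\#E_1'(\F_{\mathfrak p}),\#E_2'(\F_{\mathfrak p}))=1\}\asymp\frac x{\log x}.
\]

The upper bound follows from the prime ideal theorem. For the lower bound, let $p\equiv7\pmod8$ be a good prime. It splits in $K$, and the residues of $1+\sqrt2$ at the two primes above it have product $-1$, a nonresidue modulo $p$. Exactly one of the residues is therefore a square, and the greatest common divisors at the two primes are $g_p^+$ and $g_p^-$.

Let $\Omega$ be the Frobenian set on which $\cyc\equiv7\pmod8$. We have $\xi_{E_1}=\chi_{-3}$, which equals $1$ at any $t\equiv7\pmod{24}$. Lemmas~\ref{Positive} and~\ref{GenericLocal} give $\nu(\Omega\cap\mathcal U)>0$, and the claim follows from Theorem~\ref{Quant}.
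\end{example}

\end{document}
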